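\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid #2\}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\es}{\varnothing}
\newcommand{\res}{{\restriction}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Idc}{Id_c}
\DeclareMathOperator{\Pow}{Pow}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\title{Monotone deviations, strong amalgams, and non-Cevian lattices}
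\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{deviation} on a distributive lattice with zero is a binary operation~$d$ with $x\leq y\vee d(x,y)$ and $d(x,y)\wedge d(y,x)=0$. Plo\v{s}\v{c}ica and Wehrung proved that if a finitely separable lattice has a deviation, then it has a monotone one. We extend this to lower finite strong amalgams of arbitrary subsets: a monotone deviation exists if{f} one exists on the union of any two pieces. In the finitely separable case, our construction also preserves the Ceva inequality. Conversely, we characterize finitely separable posets by the existence of monotone deviations.

We also solve the three problems posed by those authors. There is a finitely separable completely normal lattice, with countably based differences, that is not Cevian. A lattice may have a deviation monotone in either prescribed variable and none monotone in the other. The principal $\ell$-ideal lattice of an Archimedean $\ell$-group with strong unit may be monotone-Cevian without having an isotone Belluce section.
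\end{abstract}

\maketitle

\section{Introduction}

Which distributive lattices occur as the lattice $\Idc G$ of principal $\ell$-ideals of an Abelian $\ell$-group~$G$? Several necessary conditions come from the traces that the operation $(a,b)\mapsto(a-b)^+$ leaves in $\Idc G$. We use the terminology of Plo\v{s}\v{c}ica and Wehrung~\cite{PW} for them.

\begin{definition}\label{D:Dev}
Let $D$ be a distributive $0$-lattice. A map $d\colon D\times D\to D$ is a \emph{deviation} if it satisfies the identities $x\leq y\vee d(x,y)$ and $d(x,y)\wedge d(y,x)=0$. It is \emph{left isotone} if it preserves order in its first argument, \emph{right antitone} if it reverses order in its second argument, and \emph{monotone} if it does both. It is \emph{Cevian} if it satisfies $d(x,z)\leq d(x,y)\vee d(y,z)$.

The lattice~$D$ is \emph{completely normal} if it has a deviation, \emph{Cevian} if it has a Cevian deviation, and \emph{monotone-Cevian} if it has a deviation that is both monotone and Cevian.
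\end{definition}

Complete normality and being Cevian both pass to homomorphic images. Wehrung~\cite{Ceva} showed that every $\Idc G$ is Cevian. He also found a non-Cevian completely normal lattice of cardinality~$\aleph_2$ with \emph{countably based differences}, which means that each set $\setm{x}{a\leq b\vee x}$ has a countable coinitial subset. Plo\v{s}\v{c}ica~\cite{Plo} proved that completely normal lattices of cardinality at most~$\aleph_1$ are Cevian.

Our starting point is \cite[Theorem~4.8]{PW}, by which complete normality together with finite separability, in the sense of Freese and Nation, yields a monotone deviation. That paper obtains a monotone-Cevian deviation under the further assumption that the lattice is a homomorphic image of the lattice of principal convex $\ell$-subgroups of an $\ell$-group \cite[Theorem~5.1]{PW}. It ends with three problems, the first of which asks whether finitely separable completely normal lattices are always Cevian. We know of no earlier solution to any of them.

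The finitely separable posets are the lower finite strong amalgams of \emph{finite} subsets. In Section~\ref{S:Adj} we remove all restrictions on the pieces: \emph{a distributive $0$-lattice~$D$ that is a lower finite strong amalgam of subsets~$M_p$ has a monotone deviation if{f} each $M_p\cup M_q$ has a monotone deviation with values in~$D$} (Theorem~\ref{T:Local}). The same holds for each of the one-sided properties. For finite pieces the local condition is just complete normality, so this contains \cite[Theorem~4.8]{PW}. We replace the transfinite adjustment of~\cite{PW} by an explicit lattice polynomial. This polynomial preserves the Ceva inequality, so \emph{a finitely separable lattice is monotone-Cevian if{f} it is Cevian} (Corollary~\ref{C:MonCev}).

The next two sections show that these results are sharp. In Section~\ref{S:Gen} we prove that \emph{finite separability of a poset is equivalent to the existence of monotone deviations along all isotone maps into completely normal lattices}, once an isolated point has been added (Theorem~\ref{T:Converse}). We also prove that \emph{every completely normal lattice is a homomorphic image of a finitely separable one} (Theorem~\ref{T:Image}). Hence no further property that passes to homomorphic images can be deduced from finite separability, and \cite[Problem~1]{PW} has a negative answer. In Section~\ref{S:NonCev} we construct \emph{a finitely separable, completely normal, non-Cevian lattice with countably based differences}, of the least possible cardinality~$\aleph_2$.

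Sections~\ref{S:OneSided} and~\ref{S:Belluce} answer \cite[Problems~2 and~3]{PW} in the affirmative, with examples of cardinality~$\aleph_1$. In the latter section we also remove the countability assumption on the scalars from the result of~\cite{PW} on free vector lattices.

For a subset~$X$ of a poset, $\up X$ and $\dn X$ are the upper and lower subsets generated by~$X$, while $\Min X$ and $\Max X$ are its sets of minimal and maximal elements. A poset is \emph{lower finite} if each $\dn x$ is finite. The symbol~$\setminus$ always denotes set difference, and finite sets count as countable.

\section{Strong amalgams and deviations along a map}\label{S:Basic}

The first notion below goes back to Freese and Nation~\cite{FN}. The other two are taken from \cite[\S~2]{PW}.

\begin{definition}
Let $M$ be a poset.
\begin{enumerate}[(1)]
\item $M$ is \emph{finitely separable} if one can assign finite sets $A(x)\subseteq\up x$ and $B(x)\subseteq\dn x$ to each $x\in M$ so that $A(x)$ meets $B(y)$ whenever $x\leq y$.
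\item A subset~$K$ is \emph{finitely shadowing} in~$M$ if for each $x\in M$, the set $K\cap\up x$ has a finite coinitial subset and $K\cap\dn x$ has a finite cofinal subset. One may then take $\Min(K\cap\up x)$ and $\Max(K\cap\dn x)$ for those subsets.
\item Let $P$ be a lower finite poset and let $M=\bigcup_{p\in P}M_p$. We call~$M$ the \emph{lower finite strong amalgam} of the~$M_p$ if $M_p$ is a finitely shadowing subset of~$M_q$ whenever $p\leq q$, and the following \emph{interpolation property} holds: if $x\in M_p$, $y\in M_q$, and $x\leq y$, then $x\leq z\leq y$ for some $r\leq p,q$ and some $z\in M_r$.
\end{enumerate}
\end{definition}

We will use the following facts from \cite[Propositions~2.3 and~2.7, Theorem~3.6]{PW}.

\begin{theorem}\label{T:PW}
Every lower finite strong amalgam of countable subsets is finitely separable. Every finitely separable poset is a lower finite strong amalgam of finite subsets.
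\end{theorem}

Let $f\colon M\to D$ be an isotone map from a poset to a distributive $0$-lattice. A \emph{deviation along~$f$} is a map $d\colon M\times M\to D$ such that
\[
f(x)\leq f(y)\vee d(x,y)\quad\text{and}\quad d(x,y)\wedge d(y,x)=0
\qquad\text{for all }x,y\in M.
\]
The adjectives of Definition~\ref{D:Dev} apply to such maps without change. If $D$ is completely normal, then there is a deviation along every~$f$.

For subsets $S$ and~$T$ of a poset, write $S\preceq T$ if $T\subseteq\up S$.

\begin{definition}
Let $f\colon M\to D$ and $g\colon N\to D$ be isotone maps. A \emph{normal form of~$f$ over~$g$} assigns to each $x\in M$ a nonempty finite set~$\Sigma(x)$ of nonempty finite subsets of~$N$, in such a way that
\begin{enumerate}[(N1)]
\item $f(x)=\bigvee_{S\in\Sigma(x)}\bigwedge_{s\in S}g(s)$;
\item if $x\leq y$ and $S\in\Sigma(x)$, then $S\preceq T$ for some $T\in\Sigma(y)$.
\end{enumerate}
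\end{definition}

A normal form is an isotone lifting of~$f$ to the free distributive lattice over the poset~$N$. The link between isotone liftings and finite separability is due to Freese and Nation (see \cite[Theorem~2.2]{PW}). The next lemma is our key tool.

\begin{lemma}\label{L:Transfer}
Let $\Sigma$ be a normal form of~$f$ over~$g$ and let~$e$ be a deviation along~$g$. Then
\begin{equation}\label{Eq:Formula}
d(x,y)=\bigvee_{S\in\Sigma(x)}\ \bigwedge_{T\in\Sigma(y)}\ \bigvee_{t\in T}\ \bigwedge_{s\in S}e(s,t)
\end{equation}
defines a deviation along~$f$. If~$e$ is left isotone, right antitone, or Cevian, then~$d$ has the same property.
\end{lemma}

\begin{proof}
Inequalities in~$D$ can be tested on prime filters, so fix a prime filter~$Q$. Write $s\to t$ if $e(s,t)\in Q$. Say that $S$ \emph{beats}~$T$ if there is $t\in T$ such that $s\to t$ for all $s\in S$. Thus $d(x,y)\in Q$ if{f} some member of~$\Sigma(x)$ beats all members of~$\Sigma(y)$.

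Suppose that $f(x)\in Q$ and $f(y)\notin Q$. By~(N1), some $S\in\Sigma(x)$ satisfies $g[S]\subseteq Q$, while each $T\in\Sigma(y)$ contains an element~$t$ with $g(t)\notin Q$. Then $s\to t$ for all $s\in S$, so $d(x,y)\in Q$. Next, two sets cannot beat each other, as this would give~$s$ and~$t$ with $s\to t$ and $t\to s$. So $d(x,y)$ and $d(y,x)$ are not both in~$Q$. Hence~$d$ is a deviation along~$f$.

If~$e$ is left isotone, $S$ beats~$T$, and $S\preceq S'$, then $S'$ beats~$T$. If~$e$ is right antitone, $S$ beats~$T'$, and $T\preceq T'$, then $S$ beats~$T$. By~(N2), these two observations give the two monotonicity statements.

Finally let $e$ be Cevian. Suppose that $S\in\Sigma(x)$ beats all members of~$\Sigma(z)$, whereas $d(x,y)\notin Q$. Then $S$ fails to beat some $T\in\Sigma(y)$. Given $U\in\Sigma(z)$, pick $u\in U$ with $s\to u$ for all $s\in S$. For each $t\in T$ there is $s\in S$ with $s\not\to t$, so $t\to u$ by the Ceva inequality. Thus $T$ beats every such~$U$, and $d(y,z)\in Q$.
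\end{proof}

With discrete orderings we recover a known fact (cf. Wehrung~\cite{MV1}).

\begin{corollary}\label{C:Gen}
Suppose that~$N$ generates~$D$ as a $0$-lattice and that there is a deviation~$e$ along the inclusion map of~$N$. Then $D$ is completely normal.
\end{corollary}

\begin{proof}
We may assume that $0\in N$, by setting $e(x,0)=x$ and $e(0,x)=0$. Order both~$N$ and $M=D$ discretely. Writing each element of~$D$ as a join of meets of elements of~$N$ gives a normal form, and Lemma~\ref{L:Transfer} applies.
\end{proof}

\section{Monotone adjustments over a strong amalgam}\label{S:Adj}

Throughout this section, $D$ is a distributive $0$-lattice and $f\colon M\to D$ is an isotone map.

\begin{lemma}\label{L:NF}
Let $M$ be the lower finite strong amalgam of $(M_p\mid p\in P)$ and let $g\colon N\to D$ be isotone. Suppose that nonempty finite sets $S(p,x)\subseteq N$ are given, for $p\in P$ and $x\in M_p$, such that
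\begin{enumerate}[\upshape(1)]
\item $\bigwedge g[S(p,x)]=f(x)$;
\item $S(p,x)\preceq S(r,z)$ whenever $r\leq p$, $x\in M_p$, $z\in M_r$, and $x\leq z$.
\end{enumerate}
Then $f$ has a normal form over~$g$.
\end{lemma}

\begin{proof}
For $y\in M$ choose $\nu(y)\in P$ with $y\in M_{\nu(y)}$, and put
\[
\Sigma(y)=\setm{S(r,v)}{r\leq\nu(y),\ v\in\Max(M_r\cap\dn y)}.
\]
This set is finite and contains $S(\nu(y),y)$, so (N1) follows from~(1). Let $x\leq y$ and consider a member $S(p,w)$ of~$\Sigma(x)$, with $w\in M_p$ and $w\leq x$. Interpolation gives $r\leq p,\nu(y)$ and $z\in M_r$ with $w\leq z\leq y$. Choose $v\in\Max(M_r\cap\dn y)$ above~$z$. Then $S(r,v)\in\Sigma(y)$, and $S(p,w)\preceq S(r,v)$ by~(2).
\end{proof}

\begin{theorem}\label{T:Local}
Let $M$ be the lower finite strong amalgam of $(M_p\mid p\in P)$. There is a monotone deviation along~$f$ if{f} there is one along the restriction of~$f$ to $M_p\cup M_q$, for all $p,q\in P$. The same holds with ``left isotone'' or ``right antitone'' in place of ``monotone''.
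\end{theorem}

\begin{proof}
Necessity is clear. For the converse, choose a deviation $e_{\set{p,q}}$ with the required property on each $M_p\cup M_q$, depending only on the set $\set{p,q}$. Let $N=\setm{(p,x)}{p\in P,\ x\in M_p}$, where $(p,x)\leq(q,y)$ means that $p=q$ and $x\leq y$. Put
\[
g(p,x)=f(x),\qquad e\bigl((p,x),(q,y)\bigr)=e_{\set{p,q}}(x,y).
\]
Comparable elements of~$N$ have the same first coordinate, so~$e$ is a deviation along~$g$ with the required property. The set
\[
S(p,x)=\setm{(r,u)}{r\leq p,\ u\in\Min(M_r\cap\up x)}
\]
is finite and contains $(p,x)$, so it satisfies Lemma~\ref{L:NF}(1). Let $r\leq p$, let $z\in M_r$ with $x\leq z$, and let $(r',u)\in S(r,z)$. Then $r'\leq p$ and $u\in M_{r'}\cap\up x$, so $(r',u)$ lies above an element of $S(p,x)$. This proves Lemma~\ref{L:NF}(2). Now apply Lemmas~\ref{L:NF} and~\ref{L:Transfer}.
\end{proof}

\begin{corollary}\label{C:Directed}
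Let $D$ be a lower finite strong amalgam, over an upward directed poset, of $0$-sublattices that have monotone deviations. Then $D$ has a monotone deviation.
\end{corollary}

The pieces in Corollary~\ref{C:Directed} need not be finitely separable. For example, they may be arbitrary chains, Boolean lattices, or completely normal dual Heyting algebras. When the pieces are finite, we can also keep control of the Ceva inequality.

\begin{theorem}\label{T:Adj}
Let $M$ be finitely separable. Every deviation~$e$ along~$f$ can be transformed, by a formula of the form~\eqref{Eq:Formula}, into a monotone deviation~$d$ along~$f$. If~$e$ is Cevian, then so is~$d$.
\end{theorem}

\begin{proof}
By Theorem~\ref{T:PW}, $M$ is a lower finite strong amalgam of finite subsets~$M_p$. Let~$N$ be the set~$M$ with the discrete ordering and let $g=f$. As a deviation along~$g$, the map~$e$ is trivially monotone. Put $S(p,x)=M_p\cap\up x$, computed in~$M$. Condition~(1) of Lemma~\ref{L:NF} holds because $x$ is the least element of $S(p,x)$. Condition~(2) holds because $S(r,z)\subseteq S(p,x)$ whenever $r\leq p$ and $x\leq z$. Apply Lemmas~\ref{L:NF} and~\ref{L:Transfer}.
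\end{proof}

\begin{corollary}\label{C:MonCev}
A finitely separable distributive $0$-lattice has a monotone deviation if{f} it is completely normal, and it is monotone-Cevian if{f} it is Cevian.
\end{corollary}

The first half is \cite[Theorem~4.8]{PW}. In view of~\cite{Ceva} and~\cite{Plo}, the second half contains \cite[Theorem~5.1 and Corollary~5.3]{PW}.

\section{Generic completely normal lattices}\label{S:Gen}

Free distributive lattices with a deviation were used by Wehrung in \cite[\S~7]{MVRS}. To obtain finite separability, we will adjoin deviations only for pairs of generators, and require each of them to lie below its first argument.

Fix a set~$I$ and let~$W$ be the set of all nonassociative words over~$I$. So each element of~$W$ is either a letter from~$I$ or, uniquely, a product~$gh$ of two shorter words. Call $K\subseteq W$ \emph{closed} if $gh\in K$ implies $g,h,hg\in K$. Unions and intersections of closed sets are closed. By induction on length, every word lies in a finite closed set.

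A \emph{state} on a closed set~$K$ is a subset~$p$ of~$K$ such that, whenever $gh\in K$,
\begin{enumerate}[(S1)]
\item if $gh\in p$, then $g\in p$;
\item if $g\in p$ and $h\notin p$, then $gh\in p$;
\item $gh$ and $hg$ do not both belong to~$p$.
\end{enumerate}
Let $\Omega$ be the set of states on~$W$. Note that $\es\in\Omega$.

\begin{lemma}\label{L:Ext}
Let $q$ be a state on a closed set~$K$ and let $p\in\Omega$ satisfy $p\cap K\subseteq q$. Then there is $p'\in\Omega$ with $p\subseteq p'$ and $p'\cap K=q$. In particular, every state on~$K$ extends to a state on~$W$.
\end{lemma}

\begin{proof}
Let $p'$ agree with~$q$ on~$K$ and with~$p$ on $I\setminus K$. For $gh\notin K$, decide inductively that $gh\in p'$ if{f} either $gh\in p$, or $g\in p'$ and $h\notin p'$. Then $p\subseteq p'$, and (S1) and~(S2) follow at once. Suppose that $gh,hg\in p'$. Since~$q$ is a state and~$K$ is closed, neither word lies in~$K$. By~(S1) we have $g,h\in p'$, so the definition of~$p'$ forces $gh,hg\in p$, a contradiction. For the last statement, take $p=\es$.
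\end{proof}

For $g\in W$ put $\hat g=\setm{p\in\Omega}{g\in p}$. Let $F_K$ be the $0$-sublattice of $\Pow\Omega$ generated by $\setm{\hat g}{g\in K}$, and put $F(I)=F_W$. Each $U\in F_K$ is an upper subset of $(\Omega,\subseteq)$ that omits the state~$\es$, and whether $p\in U$ depends only on $p\cap K$.

\begin{proposition}\label{P:FI}
The lattice $F(I)$ is completely normal and finitely separable.
\end{proposition}

\begin{proof}
By (S2) and~(S3), $\hat g\subseteq\hat h\cup\widehat{gh}$ and $\widehat{gh}\cap\widehat{hg}=\es$. Also $\widehat{gg}=\es$. So complete normality follows from Corollary~\ref{C:Gen}, after choosing one word for each generator.

The lattice $F(I)$ is the union of the finite lattices~$F_K$, for~$K$ finite and closed. By Theorem~\ref{T:PW}, it suffices to check interpolation. Let $U\in F_K$ and $V\in F_L$ with $U\subseteq V$. Put $H=K\cap L$ and
\[
Z=\setm{p'\in\Omega}{p\cap H\subseteq p'\text{ for some }p\in U}.
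\]
Clearly $U\subseteq Z$. Let $p'\in Z$, with witness $p\in U$. By Lemma~\ref{L:Ext} there is a state $p_1\supseteq p$ with $p_1\cap H=p'\cap H$, and then $p_1\in U$. The set $(p_1\cap K)\cup(p'\cap L)$ is a state on $K\cup L$, so it extends to some $p_2\in\Omega$. Since $p_2$ agrees with~$p_1$ on~$K$, we get $p_2\in U\subseteq V$. Since it agrees with~$p'$ on~$L$, we get $p'\in V$. Thus $Z\subseteq V$.

In particular $\es\notin Z$, so $p\cap H\neq\es$ for each $p\in U$. Therefore $Z=\bigcup_{p\in U}\bigcap_{g\in p\cap H}\hat g$ belongs to~$F_H$.
\end{proof}

\begin{theorem}\label{T:Image}
Every completely normal lattice~$D$ is a homomorphic image of a finitely separable completely normal lattice of cardinality at most $|D|+\aleph_0$.
\end{theorem}

\begin{proof}
Let $d$ be a deviation on~$D$. Replacing $d(x,y)$ by $x\wedge d(x,y)$, we may assume that $d(x,y)\leq x$. Take $I=D$ and extend the identity map to $v\colon W\to D$ by $v(gh)=d(v(g),v(h))$. For each prime filter~$Q$ of~$D$, the set $v^{-1}[Q]$ is a state. So every inequality between $0$-lattice terms that holds for the~$\hat g$ also holds for the~$v(g)$. Hence $\hat g\mapsto v(g)$ extends to a homomorphism from $F(I)$ onto~$D$.
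\end{proof}

We now prove a converse of Theorem~\ref{T:Adj}. For a poset~$M$, let $M^*=M\sqcup\set{*}$, where~$*$ is incomparable with all elements of~$M$. The extra point is needed: along any isotone map defined on a chain, such as~$\omega_1$, one obtains a monotone deviation by taking $f(x)$ if $x>y$ and~$0$ otherwise.

\begin{theorem}\label{T:Converse}
The following are equivalent for any poset~$M$:
\begin{enumerate}[\upshape(1)]
\item $M$ is finitely separable.
\item There is a monotone deviation along every isotone map from~$M^*$ to a completely normal lattice.
\item Along every such map there is a deviation that is left isotone or right antitone.
\end{enumerate}
\end{theorem}

\begin{proof}
If $M$ is finitely separable, then so is~$M^*$. So (1) implies~(2) by Theorem~\ref{T:Adj}, and (2) trivially implies~(3).

Assume~(3) and take $I=M^*$. Let $\Omega_0$ consist of those $p\in\Omega$ for which $p\cap M$ is an upper subset of~$M$. The lattice $D=\setm{U\cap\Omega_0}{U\in F(I)}$ is a homomorphic image of~$F(I)$, so it is completely normal. The map $f\colon M^*\to D$, $x\mapsto\hat x\cap\Omega_0$, is isotone. Let~$d$ be a deviation along~$f$ as in~(3).

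For $Y\subseteq M$ define $v_Y\colon W\to\set{0,1,2,3}$ as follows. Its value is~$3$ on~$Y$, $2$ at~$*$, and~$1$ on $M\setminus Y$. Further, $v_Y(gh)=v_Y(g)$ if $v_Y(g)>v_Y(h)$, and $v_Y(gh)=0$ otherwise. The sets $p_Y^k=\setm{g}{v_Y(g)\geq k}$ are states, with $p_Y^3\subseteq p_Y^2\subseteq p_Y^1\in\Omega_0$.

Suppose that $Y$ is an upper subset of~$M$, so that $p_Y^2$ and~$p_Y^3$ also lie in~$\Omega_0$. If $x\in Y$, then $p_Y^3\in f(x)\setminus f(*)\subseteq d(x,*)$, whence $p_Y^1\in d(x,*)$. If $x\in M\setminus Y$, then $p_Y^2\in f(*)\setminus f(x)\subseteq d(*,x)$, whence $p_Y^1\in d(*,x)$.

For $x\in M$ let $\cY_x=\setm{Y\subseteq M}{p_Y^1\in d(x,*)}$ if~$d$ is left isotone, and let $\cY_x=\setm{Y\subseteq M}{p_Y^1\notin d(*,x)}$ otherwise. In both cases:
\begin{enumerate}[(a)]
\item $x\leq y$ implies $\cY_x\subseteq\cY_y$;
\item an upper subset~$Y$ belongs to~$\cY_x$ if{f} $x\in Y$;
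\item there is a finite $\Phi(x)\subseteq M$ such that membership of~$Y$ in~$\cY_x$ depends only on $Y\cap\Phi(x)$.
\end{enumerate}
For~(c), take the letters from~$M$ that occur in fixed expressions for $d(x,*)$ and $d(*,x)$.

Let $x\leq y$ and put $K=\Phi(x)\cap\Phi(y)$. The upper subsets $Y_1=\up x$ and $Y_2=\up(K\cap\up x)$ agree on~$K$. So some $Y\subseteq M$ agrees with~$Y_1$ on~$\Phi(x)$ and with~$Y_2$ on~$\Phi(y)$. From $Y_1\in\cY_x$ we get in turn $Y\in\cY_x$, $Y\in\cY_y$, $Y_2\in\cY_y$, and $y\in Y_2$. Thus $x\leq z\leq y$ for some $z\in K$. The sets $A(x)=\Phi(x)\cap\up x$ and $B(x)=\Phi(x)\cap\dn x$ therefore witness~(1).
\end{proof}

\section{A non-Cevian lattice with countably based differences}\label{S:NonCev}

Theorem~\ref{T:Image}, applied to the example of~\cite{Ceva}, already solves \cite[Problem~1]{PW}. One might still hope for a positive answer under the assumption of countably based differences, which holds in every $\Idc G$. This section gives a direct counterexample. It borrows two ideas from Wehrung~\cite{Ceva,MVRS}: ratios that compose only up to a bounded error, and the use of free triples.

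A \emph{configuration} is a pair $p=(S_p,t_p)$, where the \emph{support}~$S_p$ is a finite subset of~$\omega_2$ and $t_p\colon S_p\times S_p\to\ZZ$ satisfies
\begin{equation}\label{Eq:Conf}
t_p(i,j)=-t_p(j,i),\qquad t_p(i,k)\leq t_p(i,j)+t_p(j,k)+1 .
\end{equation}
Think of $t_p(i,j)$ as an approximate logarithm of the ratio of two positive quantities. In this section $\Omega$ denotes the set of all configurations, $F$ and~$G$ are finite subsets of~$\omega_2$, and $p\res F$ is the restriction of~$p$ to $S_p\cap F$.

\begin{lemma}\label{L:OnePoint}
Let $p\in\Omega$ and $k\in\omega_2\setminus S_p$. For $i\in S_p$, let $J_i$ be a nonempty interval of~$\ZZ$, with infimum~$l_i$ and supremum~$r_i$ (possibly infinite). Suppose that
\begin{equation}\label{Eq:Helly}
l_i-r_j\leq t_p(i,j)+1\qquad\text{for all }i,j\in S_p.
\end{equation}
Then $p$ extends to a configuration~$q$ with support $S_p\cup\set{k}$ such that $t_q(i,k)\in J_i$ for all $i\in S_p$.
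\end{lemma}

\begin{proof}
If all the~$J_i$ are singletons, then \eqref{Eq:Helly} says exactly that they define a configuration. So it suffices to shrink a given~$J_h$ to a singleton while keeping~\eqref{Eq:Helly}. We need $\tau\in J_h$ such that
\[
l_i-t_p(i,h)-1\leq\tau\leq r_j+t_p(h,j)+1\qquad\text{for all }i,j\neq h.
\]
By~\eqref{Eq:Helly}, these lower bounds are at most~$r_h$ and these upper bounds are at least~$l_h$. Each lower bound is below each upper bound, because $l_i-r_j\leq t_p(i,j)+1\leq t_p(i,h)+t_p(h,j)+2$. Hence~$\tau$ exists.
\end{proof}

\begin{lemma}\label{L:Amalg}
If $p\res(F\cap G)=q\res(F\cap G)$, then there is $r\in\Omega$ with $r\res F=p\res F$ and $r\res G=q\res G$.
\end{lemma}

\begin{proof}
Start with $p\res F$ and add the points~$k$ of $(S_q\cap G)\setminus F$ one at a time. At each step apply Lemma~\ref{L:OnePoint}, with $J_i=\set{t_q(i,k)}$ if $i\in G$ and $J_i=\ZZ$ otherwise. Condition~\eqref{Eq:Helly} follows from~\eqref{Eq:Conf} for~$q$.
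\end{proof}

For $n\geq1$ and $m\in\ZZ$ put $[m]_n=\max\set{-n,\min\set{m,n}}$. Let $p\leq_{F,n}q$ mean that
\begin{enumerate}[(O1)]
\item $S_p\cap F\subseteq S_q$;
\item $[t_p(i,j)]_n=[t_q(i,j)]_n$ for all $i,j\in S_p\cap F$;
\item $t_q(i,j)\geq n$ for all $i\in S_p\cap F$ and $j\in(S_q\setminus S_p)\cap F$.
\end{enumerate}
This is a preordering of~$\Omega$ with finitely many equivalence classes, and it depends only on restrictions to~$F$. As a relation, it decreases when~$F$ and~$n$ increase. So the finite lattices $D_{F,n}$ of all upper subsets of $(\Omega,\leq_{F,n})$ form a directed family of sublattices of $\Pow\Omega$. Put
\[
D_F=\bigcup_{n\geq1}D_{F,n},\qquad D=\bigcup_FD_F.
\]
Each $D_F$ is countable, and membership of~$p$ in an element of~$D_F$ depends only on $p\res F$.

\begin{lemma}\label{L:BF}
For all $F\subseteq G$ and $n\geq1$ there is $N\geq n$ such that, whenever $p\leq_{F,N}q$,
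\begin{enumerate}[\upshape(1)]
\item there is $q'\in\Omega$ with $q'\res F=q\res F$ and $p\leq_{G,n}q'$;
\item there is $p'\in\Omega$ with $p'\res F=p\res F$ and $p'\leq_{G,n}q$.
\end{enumerate}
\end{lemma}

\begin{proof}
By iteration, it suffices to treat the case $G=F\cup\set{k}$ with $k\notin F$. Take $N=2n+2$ and let $p\leq_{F,N}q$. Put $S=S_p\cap F$ and $T=(S_q\setminus S_p)\cap F$. For $m\in\ZZ$, the set $C(m)=\setm{m'}{[m']_n=[m]_n}$ is an interval whose finite endpoints lie in $[-n,n]$. By~(O2),
\begin{equation}\label{Eq:Trunc}
c\leq t_p(i,j)+1\iff c\leq t_q(i,j)+1,\qquad\text{for }i,j\in S\text{ and }|c|\leq2n.
\end{equation}

\emph{Ad}~(1). If $k\notin S_p$, take $q'=q\res F$. Otherwise apply Lemma~\ref{L:OnePoint} to $q\res F$, with $J_i=C(t_p(i,k))$ for $i\in S$ and $J_i=(-\infty,-n]$ for $i\in T$. In~\eqref{Eq:Helly} we may assume that $l_i$ and~$r_j$ are finite. Then $i\in S$ and $|l_i-r_j|\leq2n$. If $j\in T$, the inequality holds because $t_q(i,j)\geq N$. If $j\in S$, then
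\[
l_i-r_j\leq t_p(i,k)-t_p(j,k)\leq t_p(i,j)+1,
\]
and \eqref{Eq:Trunc} applies. The resulting extension~$q'$ is as required.

\emph{Ad}~(2). If $k\notin S_q$, or if $t_q(i,k)\geq n$ for all $i\in S$, take $p'=p\res F$. Otherwise pick $h\in S$ with $t_q(h,k)<n$. For $j\in T$ we have $N\leq t_q(h,j)\leq n+t_q(k,j)$, so $t_q(k,j)\geq n$. Apply Lemma~\ref{L:OnePoint} to $p\res F$ with $J_i=C(t_q(i,k))$ for $i\in S$. As above, \eqref{Eq:Helly} follows from \eqref{Eq:Conf} and~\eqref{Eq:Trunc}. The resulting extension~$p'$ is as required.
\end{proof}

\begin{proposition}\label{P:D}
The lattice~$D$ is completely normal, has countably based differences, and is the lower finite strong amalgam of the lattices~$D_F$. In particular, it is finitely separable.
\end{proposition}

\begin{proof}
Let $p,p'\leq_{F,n}q$. The sets $S_p\cap F$ and $S_{p'}\cap F$ are comparable, since otherwise (O3) would give $i,j$ with $t_q(i,j)\geq n$ and $t_q(j,i)\geq n$. If, say, $S_p\cap F\subseteq S_{p'}$, then $p\leq_{F,n}p'$ by (O2) and~(O3). Consequently, for $U,V\in D_{F,n}$, the upper subsets generated by $U\setminus V$ and by $V\setminus U$ are disjoint. So each $D_{F,n}$ is completely normal, and so are~$D_F$ and~$D$.

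Let $U,V\in D_F$. Denote by $H_N$ the upper subset of $(\Omega,\leq_{F,N})$ generated by $U\setminus V$, so $H_N\in D$ and $U\subseteq V\cup H_N$. Suppose that $U\subseteq V\cup Z$, where $Z\in D_{G,n}$ and $G\supseteq F$, and take~$N$ from Lemma~\ref{L:BF}. If $q\in H_N$, then part~(2) of that lemma gives $p'\in U\setminus V\subseteq Z$ with $p'\leq_{G,n}q$. So $H_N\subseteq Z$. This proves that $D$ has countably based differences.

Now let $F\subseteq G$ and $U\in D_{G,n}$, and again take~$N$ from Lemma~\ref{L:BF}. Put
\begin{align*}
U^F&=\setm{q}{p\in U\text{ for some }p\text{ with }p\res F=q\res F},\\
U_F&=\setm{q}{p\in U\text{ for all }p\text{ with }p\res F=q\res F}.
\end{align*}
Lemma~\ref{L:BF}(1) shows that $U^F\in D_{F,N}$. Suppose that $p\in U_F$, $p\leq_{F,N}q$, and $q_1\res F=q\res F$. Lemma~\ref{L:BF}(2), applied to $p\leq_{F,N}q_1$, gives $p'\in U$ with $p'\leq_{G,n}q_1$, so $q_1\in U$. Hence $U_F\in D_{F,N}$ as well. Thus $U^F$ is the least element of~$D_F$ above~$U$, and $U_F$ is the greatest one below~$U$. So $D_F$ is finitely shadowing in~$D_G$.

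Finally, let $F$ and~$G$ be arbitrary, let $U\in D_F$ and $V\in D_G$, and suppose that $U\subseteq V$. Lemma~\ref{L:Amalg} yields $U\subseteq U^{F\cap G}\subseteq V$, which is the interpolation property. The last statement follows from Theorem~\ref{T:PW}.
\end{proof}

Kuratowski's Free Set Theorem~\cite{Kur} states that if a finite set $\Phi\set{i,j}\subseteq\omega_2$ is assigned to each two-element subset $\set{i,j}$ of~$\omega_2$, then there is a three-element set~$H$ such that $k\notin\Phi\set{i,j}$ whenever $H=\set{i,j,k}$.

\begin{theorem}\label{T:NonCev}
The bounded lattice~$D$ has cardinality~$\aleph_2$, is finitely separable and completely normal, and has countably based differences, but it is not Cevian.
\end{theorem}

\begin{proof}
The sets $a_i=\setm{p}{i\in S_p}$, for $i<\omega_2$, are distinct elements of~$D$, so $|D|=\aleph_2$. Suppose that~$d$ is a Cevian deviation on~$D$. For $i\neq j$ choose a finite $\Phi\set{i,j}\supseteq\set{i,j}$ such that $d(a_i,a_j)$ and $d(a_j,a_i)$ lie in $D_{\Phi\set{i,j}}$. Take~$H$ as in Kuratowski's Theorem, and name its elements $1$, $2$,~$3$.

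For distinct $i,j\in H$, let $\pi_{ij}(m)$ be the configuration with support $\set{i,j}$ and value~$m$ at $(i,j)$. Put $E_{ij}=\setm{m\in\ZZ}{\pi_{ij}(m)\in d(a_i,a_j)}$. By the choice of~$H$, every configuration~$p$ with support~$H$ satisfies
\begin{equation}\label{Eq:Free}
p\in d(a_i,a_j)\iff t_p(i,j)\in E_{ij}.
\end{equation}
Choose $n$ with $d(a_i,a_j)\in D_{\Phi\set{i,j},n}$. The configuration with support~$\set{i}$ lies in $a_i\setminus a_j\subseteq d(a_i,a_j)$, and it is below $\pi_{ij}(m)$ in the corresponding preordering whenever $m\geq n$. So $E_{ij}$ contains all large integers. Moreover, $m\in E_{ij}$ implies $-m\notin E_{ji}$, because $d(a_i,a_j)$ and $d(a_j,a_i)$ are disjoint. Therefore $c_{ij}=\max(\ZZ\setminus E_{ij})$ exists. From $c_{ij}+1\in E_{ij}$ we get $-c_{ij}-1\notin E_{ji}$, whence
\[
c_{ij}+c_{ji}\geq-1.
\]

Whenever $H=\set{i,j,k}$, there is a configuration with support~$H$ whose values at $(i,j)$, $(j,k)$, and $(i,k)$ are $c_{ij}$, $c_{jk}$, and $c_{ij}+c_{jk}+1$. By~\eqref{Eq:Free} it lies in neither $d(a_i,a_j)$ nor $d(a_j,a_k)$. By the Ceva inequality it does not lie in $d(a_i,a_k)$, so $c_{ik}\geq c_{ij}+c_{jk}+1$. It follows that
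\[
c_{13}\geq c_{12}+c_{23}+1\geq c_{13}+c_{32}+c_{23}+2\geq c_{13}+1,
\]
a contradiction.
\end{proof}

The cardinality in Theorem~\ref{T:NonCev} is optimal by~\cite{Plo}. Each~$D_F$ is monotone-Cevian, by~\cite{Plo} and Corollary~\ref{C:MonCev}. So neither Theorem~\ref{T:Local} nor Corollary~\ref{C:Directed} extends to the Ceva inequality.

\section{Deviations monotone in only one variable}\label{S:OneSided}

We treat two cases together. In \emph{Case~L}, let $\mathcal V$ be the variety of distributive $0$-lattices equipped with a left isotone deviation. In \emph{Case~R}, let it be the variety of those equipped with a right antitone deviation. We first construct two algebras $A,B\in\mathcal V$ and two homomorphisms from~$B$ to~$A$.

Let $B$ be the lattice of those open subsets of the space $[0,1]$ that are finite unions of intervals with rational endpoints. For $U\in B$ let $\rho_U(r)$ be the distance from~$r$ to $[0,1]\setminus U$, with $\rho_{[0,1]}=2$. Then $\delta_0(U,V)=\setm{r}{\rho_U(r)>\rho_V(r)}$ is a monotone deviation on~$B$. Put
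\[
\delta(U,V)=U\ \text{ if }V\subsetneq U,\qquad\delta(U,V)=\delta_0(U,V)\ \text{ otherwise}.
\]
We have $\delta_0(U,V)\subseteq\delta(U,V)\subseteq U$, and $\delta(U,V)=\es$ if $U\subseteq V$. It follows that~$\delta$ is also a monotone deviation, so $(B,\delta)\in\mathcal V$.

Let $X=[0,1)$, $Y=(0,1]$, and $J=(0,1)$. For $U\in B$ put $c(U)=X$ if $0\in U$ and $c(U)=\es$ otherwise. Further, put
\begin{align*}
U^-&=\setm{r\in J}{(r-\varepsilon,r)\subseteq U\text{ for some }\varepsilon>0},\\
U^+&=\setm{r\in J}{(r,r+\varepsilon)\subseteq U\text{ for some }\varepsilon>0}.
\end{align*}
These three maps are $0$-lattice homomorphisms, and $U\cap J\subseteq U^-\cap U^+$. Consider the complete Boolean algebra $A=\Pow[0,1]\times\Pow[0,1]\times\Pow J$ and the following $0$-lattice embeddings of~$B$ into~$A$:
\begin{align*}
\text{Case L:}&& h_1(U)&=(U,c(U),U\cap J),& h_2(U)&=(U,U,U^-);\\
\text{Case R:}&& h_1(U)&=(U,c(U),U^+),& h_2(U)&=(U,U,U\cap J).
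\end{align*}
In both cases $h_1(X)=h_2(X)$ and $h_1(Y)\leq h_2(Y)$. The first two coordinates show that
\begin{enumerate}[(H1)]
\item $h_i(U)\leq h_j(V)$ implies $U\subseteq V$;
\item $h_1(U)\leq h_2(V)$ implies $c(U)\subseteq V$;
\item $h_2(U)\leq h_1(V)$ implies $U\subseteq X$;
\item $h_1(U)=h_2(V)$ implies $U=V\in\set{\es,X}$.
\end{enumerate}

\begin{lemma}\label{L:A}
There is a deviation~$e$ on~$A$ such that $(A,e)\in\mathcal V$ and both $h_1$ and~$h_2$ are homomorphisms from $(B,\delta)$ to $(A,e)$.
\end{lemma}

\begin{proof}
Let $e(a,b)$ be the join of $a\wedge\neg b$ and of all elements $h_i(\delta(U,V))$ such that $h_i(U)\leq a$ and $b\leq h_i(V)$, where we require $b=h_i(V)$ in Case~L and $h_i(U)=a$ in Case~R. Then $a\wedge\neg b\leq e(a,b)\leq a$. Clearly~$e$ is left isotone in Case~L and right antitone in Case~R.

Both remaining verifications concern elements $U,V,U',V'\in B$ with
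\begin{equation}\label{Eq:Sit}
h_i(U)\leq h_j(U')\quad\text{and}\quad h_j(V')\leq h_i(V).
\end{equation}
Put $Z=\delta(U,V)$ and $Z'=\delta(U',V')$. By~(H1), $Z\subseteq Z'$.

\emph{Step 1: $e(a,b)\wedge e(b,a)=0$.} Since $e(a,b)\leq a$ and $e(b,a)\leq b$, the joinands $a\wedge\neg b$ and $b\wedge\neg a$ may be ignored. So it suffices to show, under~\eqref{Eq:Sit}, that $h_i(Z)\wedge h_j(Z'')=0$, where $Z''=\delta(V',U')$. We have $Z\cap Z''=\es$, which settles the case $i=j$. By symmetry we may now assume that $(i,j)=(1,2)$. The first coordinates are disjoint. So are the third ones, because $Z^\pm\cap(Z'')^\pm=\es$ for either choice of sign. For the second coordinates, suppose that $c(Z)\neq\es$. Then $0\in U$, so $V'\subseteq X\subseteq U'$ by (H2) and~(H3), and $Z''=\es$.

\emph{Step 2: $e(h_j(U'),h_j(V'))=h_j(Z')$.} The right side is a joinand of the left side, and it lies above $h_j(U')\wedge\neg h_j(V')$. So we must prove that $h_i(Z)\leq h_j(Z')$ under~\eqref{Eq:Sit}, where the second inequality of~\eqref{Eq:Sit} is an equality in Case~L and the first one is an equality in Case~R. We may assume that $i\neq j$ and $Z\neq\es$. In particular $U\not\subseteq V$.

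In Case~L, $V=V'\in\set{\es,X}$ by~(H4). If $V=\es$, then $Z=U$ and $Z'=U'$, and we are done. If $V=X$, then $1\in U$, so $(i,j)=(1,2)$ by~(H3). The first and third coordinates are then dealt with by $Z\subseteq Z'$. If $c(Z)\neq\es$, then $0\in U$, so $U'$ contains $X\cup\set{1}$ by (H1) and~(H2). Hence $Z'=\delta([0,1],X)=[0,1]\supseteq c(Z)$.

In Case~R, $U=U'=X$ by~(H4), and $X\not\subseteq V$. If $(i,j)=(1,2)$, then $V'\subsetneq X$ by (H1) and~(H3). So $Z'=X$ and $h_1(Z)\leq h_1(X)=h_2(Z')$. If $(i,j)=(2,1)$, then $0\notin V'$ by~(H2). So $0\in Z'$ and $Z\subseteq X=c(Z')$. The first and third coordinates are again dealt with by $Z\subseteq Z'$.
\end{proof}

The next proof adapts the device, used in \cite[\S~6]{PW}, of collapsing an $\omega_1$-chain of generators by a homomorphism.

\begin{theorem}\label{T:OneSided}
There is a completely normal lattice of cardinality~$\aleph_1$ with a left isotone deviation but no right antitone deviation. There is also one with a right antitone deviation but no left isotone deviation.
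\end{theorem}

\begin{proof}
Let $E$ be the algebra presented in~$\mathcal V$ by generators~$a$ and~$b_\xi$, for $\xi<\omega_1$, and relations $b_\xi\leq b_\eta$, for $\xi<\eta$. Let~$d$ be any deviation on the underlying lattice of~$E$. We show that~$d$ is not right antitone in Case~L and not left isotone in Case~R. Since $|E|\leq\aleph_1$, and countable completely normal lattices have monotone deviations, this will prove the theorem.

For $\alpha<\omega_1$, write $d(a,b_\alpha)$ and $d(b_\alpha,a)$ as terms in~$a$ and the~$b_\xi$ with~$\xi$ in a finite set~$\Phi(\alpha)$. In these terms, substitute a variable~$\mathsf x$ for~$a$, the constant~$0$ for each~$b_\xi$ with $\xi<\alpha$, and a variable~$\mathsf y$ for each~$b_\xi$ with $\xi\geq\alpha$. This gives binary terms $s_\alpha$ and~$t_\alpha$. There are only countably many binary terms. So by Fodor's Lemma there are terms $s$ and~$t$, an ordinal~$\gamma$, and a stationary set of ordinals $\alpha>\gamma$ such that $s_\alpha=s$, $t_\alpha=t$, and $\Phi(\alpha)\cap\alpha\subseteq\gamma$. Choose $\alpha<\beta$ in that set with $\Phi(\alpha)\subseteq\beta$.

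Let $\varphi\colon E\to(A,e)$ be the homomorphism that sends~$a$ to $h_1(X)=h_2(X)$, and sends~$b_\xi$ to~$0$ if $\xi<\alpha$, to $h_1(Y)$ if $\alpha\leq\xi<\beta$, and to $h_2(Y)$ if $\xi\geq\beta$. Put $S=s(X,Y)$ and $T=t(X,Y)$, evaluated in $(B,\delta)$. By Lemma~\ref{L:A} and the choice of $\alpha$ and~$\beta$,
\begin{align*}
\varphi(d(a,b_\alpha))&=h_1(S),&\varphi(d(b_\alpha,a))&=h_1(T),\\
\varphi(d(a,b_\beta))&=h_2(S),&\varphi(d(b_\beta,a))&=h_2(T).
\end{align*}
As $d$ is a deviation, we get $X\subseteq Y\cup S$, $Y\subseteq X\cup T$, and $S\cap T=\es$. Thus $S$ and~$T$ are disjoint neighborhoods of~$0$ and~$1$, respectively.

In Case~L, if $d$ is right antitone, then $h_2(S)\leq h_1(S)$, so $S^-\subseteq S$. But the least point of $[0,1]\setminus S$ lies in~$S^-$. In Case~R, if~$d$ is left isotone, then $h_1(T)\leq h_2(T)$, so $T^+\subseteq T$. But the greatest point of $[0,1]\setminus T$ lies in~$T^+$. Either way we have a contradiction.
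\end{proof}

\section{Isotone Belluce sections}\label{S:Belluce}

For an Abelian $\ell$-group or a vector lattice~$G$, an \emph{isotone Belluce section} is an isotone map $\sigma\colon\Idc G\to G^+$ such that $\sigma(a)$ generates~$a$ for every $a\in\Idc G$. Such a map yields the monotone Cevian deviation $(a,b)\mapsto\seq{(\sigma(a)-\sigma(b))^+}$ (see \cite[\S~5]{PW}).

Free vector lattices over a \emph{countable} totally ordered division ring are treated in \cite[Corollary~5.8]{PW} by means of finite separability. Distance functions, as in the usual proof that metric spaces are monotonically normal, make that restriction unnecessary.

\begin{proposition}\label{P:Free}
Every free vector lattice~$E$ over a totally ordered division ring~$\kk$ has an isotone Belluce section. Hence $\Idc E$ is monotone-Cevian.
\end{proposition}

\begin{proof}
Let $E$ be free on~$I$. By the Baker--Bernau--Madden duality (see \cite{RAlg}), $E$ is the vector lattice of functions $\kk^{(I)}\to\kk$ generated by the coordinate maps. Moreover, for $g,h\in E^+$, we have $\seq g\subseteq\seq h$ if{f} $h^{-1}\set0\subseteq g^{-1}\set0$.

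The set $Z=g^{-1}\set0$ is a finite union of cones~$C$, each defined by finitely many non-strict homogeneous linear inequalities in the coordinates from a finite set $F\subseteq I$. Consider the pairs $(x,\lambda)$ with $\lambda\geq0$ such that some $z\in C$ satisfies $|x_i-z_i|\leq\lambda$ for all $i\in F$. By Fourier--Motzkin elimination, this set is defined by finitely many inequalities $\ell(x)\leq\mu\lambda$, with~$\ell$ linear. For each~$x$ it contains $(x,\lambda)$ for all large~$\lambda$. So $\mu<0$ does not occur, and the inequalities with $\mu=0$ are vacuous. The least admissible~$\lambda$ is therefore a finite maximum of linear forms in~$x$.

Consequently $\rho_Z(x)=\min_{z\in Z}\max_{i\in I}|x_i-z_i|$ exists and defines an element of~$E^+$ with zero set~$Z$. It depends only on~$Z$, and it does so in an antitone way. So $\seq g\mapsto\rho_Z$ is the required section.
\end{proof}

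Our last example shows that a monotone deviation need not come from a section. The obstruction is similar in spirit to that in Conrad and Martinez's hyper-Archimedean $\ell$-group with no Archimedean unital extension~\cite{CM}.

\begin{theorem}\label{T:Belluce}
There is an Archimedean $\ell$-group~$G$ with strong unit, of cardinality~$\aleph_1$, such that $\Idc G$ is monotone-Cevian but has no isotone Belluce section.
\end{theorem}

\begin{proof}
The classical construction of an Aronszajn tree \cite[Ch.~II, \S~5]{Kunen} provides one-to-one maps $e_\alpha\colon\alpha\to\omega\setminus\set0$, for $\alpha<\omega_1$, such that $e_\alpha$ and $e_\beta\res\alpha$ differ at only finitely many points whenever $\alpha<\beta$. Let~$G$ consist of all $g\colon\omega_1\to\QQ$ for which there are ordinals $0=\alpha_0\leq\dots\leq\alpha_n=\alpha<\omega_1$ and rationals $\lambda,\mu_1,\dots,\mu_n$ such that, for all but finitely many~$\xi$,
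\[
g(\xi)=\begin{cases}
\lambda+\mu_k/e_\alpha(\xi),&\text{if }\alpha_{k-1}\leq\xi<\alpha_k,\\
\lambda,&\text{if }\xi\geq\alpha.
\end{cases}
\]
Any two elements of~$G$ can be described by the same sequence of ordinals, so~$G$ is a vector space. The number $\lambda=\lambda(g)$ is determined by~$g$, and for each $\varepsilon>0$ we have $|g-\lambda|<\varepsilon$ outside a finite set. If $\lambda\neq0$, then $g^+$ agrees with~$g$ or with~$0$ outside a finite set. If $\lambda=0$, then $g^+$ is obtained by replacing each~$\mu_k$ by~$\mu_k^+$. So $G$ is an $\ell$-subgroup of $\QQ^{\omega_1}$. It is Archimedean, has the constant function~$1$ as a strong unit, and has cardinality~$\aleph_1$.

Call a subset of~$\omega_1$ \emph{large} if it is cofinite, and \emph{small} if it is a finite union of intervals $[\alpha,\beta)$ with $\beta<\omega_1$. The supports of the elements $g\in G^+$ are exactly the large sets (when $\lambda(g)>0$) and the small sets (when $\lambda(g)=0$). Let $g,h\in G^+$ with $\supp g\subseteq\supp h$. If $\lambda(h)>0$, then $h$ is bounded away from~$0$ on its support. If $\lambda(h)=0$, then $\lambda(g)=0$, and $g/h$ takes finitely many values on $\supp h$. In both cases $\seq g\subseteq\seq h$. We may thus identify $\Idc G$ with the lattice of all large or small sets.

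For such a set~$U$, let $v_U$ be its characteristic function if~$U$ is small, and twice that function if~$U$ is large. Put $d(U,V)=\setm{\xi}{v_U(\xi)>v_V(\xi)}$. This set equals~$U$ if $U$ is large and~$V$ is small. Otherwise it equals $U\setminus V$, which is then small. So~$d$ is a Cevian deviation on $\Idc G$. It is monotone because $U\mapsto v_U$ is isotone.

Suppose that $\sigma$ is an isotone Belluce section. Each number $\sigma(\set\xi)(\xi)$ is positive. So there are $\varepsilon>0$ and a countably infinite set $K\subseteq\omega_1$ such that $\sigma(\set\xi)(\xi)\geq\varepsilon$ for all $\xi\in K$. Choose $\alpha<\omega_1$ with $K\subseteq[0,\alpha)$ and put $g=\sigma([0,\alpha))$. Then $g\geq\varepsilon$ on~$K$, since~$\sigma$ is isotone. But $\lambda(g)=0$, so $g<\varepsilon$ outside a finite set. This is a contradiction.
\end{proof}

Corollary~\ref{C:MonCev} suggests two further questions.

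\begin{problem}
Must a Cevian lattice that has a monotone deviation be monotone-Cevian?
\end{problem}

\begin{problem}
Is every finitely separable Cevian lattice a homomorphic image of $\Idc G$ for some Abelian $\ell$-group~$G$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{CM}
P. Conrad and J. Martinez, \emph{Settling a number of questions about hyper-Archimedean lattice-ordered groups}, Proc. Amer. Math. Soc. \textbf{109} (1990).

\bibitem{FN}
R. Freese and J.\,B. Nation, \emph{Projective lattices}, Pacific J. Math. \textbf{75} (1978), 93--106.

\bibitem{Kunen}
K. Kunen, \emph{Set Theory: An Introduction to Independence Proofs}, North-Holland, 1980.

\bibitem{Kur}
C. Kuratowski, \emph{Sur une caract\'erisation des alephs}, Fund. Math. \textbf{38} (1951), 14--17.

\bibitem{Plo}
M. Plo\v{s}\v{c}ica, \emph{Cevian properties in ideal lattices of Abelian $\ell$-groups}, Forum Math. \textbf{33} (2021).

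\bibitem{PW}
M. Plo\v{s}\v{c}ica and F. Wehrung, \emph{Monotone-Cevian and finitely separable lattices}, arXiv:2310.07733.

\bibitem{MV1}
F. Wehrung, \emph{Spectral spaces of countable Abelian lattice-ordered groups}, Trans. Amer. Math. Soc. \textbf{371} (2019); arXiv:1701.03494.

\bibitem{MVRS}
F. Wehrung, \emph{Real spectrum versus $\ell$-spectrum via Brumfiel spectrum}, Algebr. Represent. Theory \textbf{23} (2020); arXiv:1706.09802.

\bibitem{Ceva}
F. Wehrung, \emph{Cevian operations on distributive lattices}, J. Pure Appl. Algebra \textbf{224} (2020); arXiv:1901.07548.

\bibitem{RAlg}
F. Wehrung, \emph{Real spectra and $\ell$-spectra of algebras and vector lattices over countable fields}, J. Pure Appl. Algebra \textbf{226} (2022).

\end{thebibliography}

\end{document}
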